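# Isomorphisms of Lie superalgebras of differential operators of arbitrary order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grabowski, Kotov and Poncin classified the automorphisms of the Lie superalgebra of first-order differential operators on a supermanifold. We remove the restriction on the order. We classify all isomorphisms between the Lie superalgebras of all differential operators, and we give a complete isomorphism invariant in real K-theory. We also treat every finite order. A main step is that two vector bundles are related by an invertible differential operator if and only if they are stably isomorphic.

## 1. Results

Manifolds are smooth, connected, second countable and of positive dimension. Vector bundles are real, and $\mathbf 1^r$ is the trivial bundle of rank $r$. We write $\mathcal D(E,F)$ for the differential operators $\Gamma(E)\to\Gamma(F)$ of globally bounded order, and $\mathcal D(E)=\mathcal D(E,E)$. An operator in $\mathcal D(E,F)$ is *invertible* if it has an inverse in $\mathcal D(F,E)$. Isomorphisms of superalgebras are even and $\mathbb R$-linear. No continuity is assumed.

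Let $\mathcal M$ be a supermanifold of dimension $p|q$ with body $M$. Let $\mathcal D^k(\mathcal M)$ be its space of differential operators of order at most $k$, and put $\mathcal D(\mathcal M)=\bigcup_k\mathcal D^k(\mathcal M)$.

Fix a nowhere-vanishing Berezinian density, with divergence $\gamma$ [GKP, Theorem 7]. Formal transposition $D\mapsto D^t$ with respect to this density is a graded anti-automorphism. So $\tau(D)=-D^t$ is an order-preserving Lie automorphism of $\mathcal D(\mathcal M)$. On functions and vector fields it is given by $\tau(f+X)=-f+X+\gamma(X)$.

### What was known

The main theorem of Grabowski, Kotov and Poncin [GKP, Theorem 6] says that the automorphisms of $\mathcal D^1(\mathcal M)$ are exactly the maps

$$f+X\longmapsto\psi_*\big(X+\kappa f+a\,\gamma(X)+\omega(X)\big).\tag{1}$$

Here $\psi$ is a diffeomorphism of $\mathcal M$, $\kappa\ne0$ and $a$ are real numbers, and $\omega$ is a closed even 1-form.

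For $q=0$, Grabowski and Poncin [GP] also treated the algebra of all differential operators. Their method shows that isomorphisms preserve the functions and the order filtration. This fails for $q>0$, which is why [GKP] restricts to first order.

Lecomte and Zihindula Mushengezi [LZ] considered bundles of rank greater than one with $H^1(M;\mathbb Z/2)=0$. They showed that $E\cong F$ if there is a Lie isomorphism $\mathcal D(E)\to\mathcal D(F)$ that is also $C^\infty(M)$-linear.

### What is new

By the Batchelor–Gawędzki theorem, $\mathcal M\cong\Pi V$ for a bundle $V\to M$ of rank $q$. The odd coordinates and their derivatives generate all endomorphisms of a Grassmann algebra. Hence $\mathcal D(\mathcal M)=\mathcal D(\Lambda V^*)$.

If $\ell$ is a flat line bundle, each $D\in\mathcal D(E)$ acts on $E\otimes\ell$ through flat local frames of $\ell$. Denote this operator by $D^\ell$.

**Theorem A (all isomorphisms).** Let $\mathcal M=\Pi V$ and $\mathcal N=\Pi W$ have positive even and odd dimensions, and bodies $M$ and $N$. The Lie superalgebra isomorphisms $\mathcal D(\mathcal M)\to\mathcal D(\mathcal N)$ are exactly the maps

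$$D\longmapsto P\circ(\varphi^*\tau^\epsilon D)^\ell\circ P^{-1}.$$

Here $\epsilon\in\{0,1\}$, $\varphi:N\to M$ is a diffeomorphism, $\ell$ is a flat line bundle on $N$, and $P\in\mathcal D(\varphi^*\Lambda V^*\otimes\ell,\Lambda W^*)$ is invertible and either even or odd. The isomorphism determines $\epsilon$ and $\varphi$. It determines $(\ell,P)$ up to an isomorphism of flat line bundles.

**Theorem B (existence of $P$).** Let $E,F$ be vector bundles on $M$. Then $\mathcal D(E,F)$ contains an invertible operator if and only if $E\oplus\mathbf 1^r\cong F\oplus\mathbf 1^r$ for some $r$.

For example, there is an invertible differential operator from pairs of functions on $S^2$ to vector fields on $S^2$. So the linearity hypothesis in [LZ] cannot be dropped.

**Theorem C (complete invariant).** In the setting of Theorem A, $\mathcal D(\mathcal M)\cong\mathcal D(\mathcal N)$ if and only if there are a diffeomorphism $\varphi:N\to M$ and a line bundle $\ell$ on $N$ such that

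$$\big\{[\Lambda^{\rm ev}W],[\Lambda^{\rm odd}W]\big\}=\big\{[\ell\otimes\varphi^*\Lambda^{\rm ev}V],[\ell\otimes\varphi^*\Lambda^{\rm odd}V]\big\}$$

as unordered pairs in the Grothendieck group $KO(N)$ of real vector bundles. In particular, $\mathcal D(\mathcal M)$ always determines $M$ and $q$. It determines $\mathcal M$ when $q=1$, and for each $q\ge2$ there are examples where it does not.

For $2\le k<\infty$, the space $\mathcal D^k(\mathcal M)$ is not closed under the bracket. We call an even linear bijection $\Phi$ of this space an *automorphism* if, for all $D,D',D''$ in it,

$$[D,D']=D''\iff[\Phi D,\Phi D']=\Phi D''.$$

For $k=1$ this is the usual notion.

**Theorem D (every finite order).** Let $p\ge1$ and $2\le k<\infty$. Restriction to $\mathcal D^1(\mathcal M)$ identifies the automorphism group of $\mathcal D^k(\mathcal M)$ with the group of maps (1) for which $(\kappa,a)$ is $(1,0)$ or $(-1,1)$.

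We do not discuss $p=0$, where $\mathcal D(\mathcal M)$ is a finite-dimensional matrix superalgebra. The classification (1) is used only for Theorem D.

## 2. From Lie isomorphisms to associative isomorphisms

Choose an embedding $(f_1,\dots,f_n):M\to\mathbb R^n$, and let $Z_i$ be the gradient of $f_i$ in the induced metric. Then $\sum_i Z_i\otimes df_i=\mathrm{id}_{TM}$ and $\sum_iZ_if_i=p=\dim M$.

Let $G$ be a nonzero bundle with a connection, and put $\nabla_i=\nabla_{Z_i}$. For $D\in\mathcal D(G)$ define

$$\Theta D=pD+\sum_i[D,f_i]\nabla_i=\sum_i[D\nabla_i,f_i]=\sum_i\big([\nabla_i,f_iD]-[f_i\nabla_i,D]\big).\tag{2}$$

If $D$ has order at most $m$, Euler's identity for its symbol shows that $(\Theta-p-m)D$ has order less than $m$. Thus $\prod_{j=0}^m(\Theta-p-j)D=0$. Since $p>0$,

$$D=\Theta\widetilde D\quad\text{for some }\widetilde D\in\mathbb R[\Theta]D.\tag{3}$$

**Lemma 2.1.** The Lie algebra $\mathcal D(G)$ is perfect, has centre $\mathbb R$, and is not a direct sum of two nonzero ideals.

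*Proof.* By (2) and (3), $\mathcal D(G)=[\mathcal D(G),C^\infty(M)]$. An operator commuting with $\Gamma(\operatorname{End}G)$ is a function. If it also commutes with every $\nabla_X$, it is constant.

Let $\pi$ be the projection onto one summand of a decomposition into two ideals. Then $\pi[D,D']=[D,\pi D']$. So $\pi$ preserves functions and constants, and $\pi(Xf)=X(\pi f)$ for all vector fields $X$.

Replacing $\pi$ by $1-\pi$ if necessary, assume $\pi(1)=0$. For any function $g$,

$$p\,\pi(g)=\sum_i\pi(gZ_if_i)=g\sum_iZ_i\pi(f_i)=g\,\pi(p)=0.$$

Hence $\pi$ vanishes on $[\mathcal D(G),C^\infty(M)]=\mathcal D(G)$. ∎

Let $E=E_0\oplus E_1$ over $M$ and $F=F_0\oplus F_1$ over $N$ be graded bundles with all four summands nonzero. Write $e_i$ and $e_i'$ for the projections onto $E_i$ and $F_i$.

**Proposition 2.2.** A Lie superalgebra isomorphism $\Phi:\mathcal D(E)\to\mathcal D(F)$ satisfies $\Phi(1)=\pm1$. If $\Phi(1)=1$, then $\Phi$ is multiplicative and $\Phi(e_0)\in\{e_0',e_1'\}$.

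*Proof.* Put $\mathcal D_{ij}=e_i\mathcal D(E)e_j$, and define $\mathcal D'_{ij}$ in the same way for $F$. The even part of $\mathcal D(F)$ is $\mathcal D'_{00}\oplus\mathcal D'_{11}$, and $I=\Phi(\mathcal D_{ii})$ is a perfect ideal in it. Therefore

$$I=[I,I]\subset(I\cap\mathcal D'_{00})\oplus(I\cap\mathcal D'_{11}).$$

By Lemma 2.1, $I$ lies in one summand. After possibly exchanging $F_0$ and $F_1$, we get $\Phi(\mathcal D_{ii})=\mathcal D'_{ii}$ for both $i$.

Comparing centres gives $\Phi(e_i)=\lambda_ie_i'$. Since $\Phi(1)$ is central, $\lambda_0=\lambda_1$. Since $\operatorname{ad}e_0$ and $\operatorname{ad}e_0'$ both have eigenvalues $0,1,-1$, this common value is $\pm1$.

Suppose it is $1$. Then $\Phi$ respects all four blocks. Let $x\in\mathcal D_{ij}$ and $y\in\mathcal D_{jl}$. Unless $i=j=l$, the product $xy$ is the $(i,l)$ block of the supercommutator $[x,y]$. So $\Phi(xy)=\Phi(x)\Phi(y)$ in these cases.

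If $x,y\in\mathcal D_{ii}$, the cases just proved give $(\Phi(xy)-\Phi(x)\Phi(y))\Phi(z)=0$ for all $z\in\mathcal D_{i,1-i}$. The images of the operators $\Phi(z)$ span $\Gamma(F_i)$. So again $\Phi(xy)=\Phi(x)\Phi(y)$. All remaining products of blocks vanish on both sides. ∎

## 3. Associative isomorphisms

**Theorem 3.1.** Let $E\to M$ and $F\to N$ be nonzero bundles. Every isomorphism of $\mathbb R$-algebras $\Phi:\mathcal D(E)\to\mathcal D(F)$ has the form $D\mapsto P(\varphi^*D)^\ell P^{-1}$. Here $\varphi:N\to M$ is a diffeomorphism, $\ell$ is a flat line bundle, and $P\in\mathcal D(\varphi^*E\otimes\ell,F)$ is invertible. The map $\varphi$ is unique, and $(\ell,P)$ is unique up to isomorphism.

### A smoothness lemma

We use two published results.

* **Joris [Jo].** If $g$ is a real function on a manifold and $g^2,g^3$ are smooth, then $g$ is smooth.
* **Swan [Sw, §2].** Let $B'\subsetneq B$ be an integral extension of commutative rings that induces a bijection on spectra and isomorphisms on residue fields. Then some $b\in B\setminus B'$ has $b^2,b^3\in B'$.

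The sums in the next lemma also appear in the Roberts–Singh criterion for subintegrality [RS].

**Lemma 3.2.** Let $g,a_1,\dots,a_d$ be arbitrary real functions on a manifold, and let $a_0=1$. If $c_n=\sum_{i\le\min(n,d)}\binom ni a_ig^{n-i}$ is smooth for every $n$, then $g$ is smooth.

*Proof.* Let $B=\mathbb R[G,A_1,\dots,A_d]$, graded by $\deg G=1$ and $\deg A_i=i$. Define homogeneous elements $C_n\in B$ by

$$\sum_n C_nt^n/n!=e^{Gt}\Big(1+\sum_{i=1}^dA_it^i/i!\Big).$$

Let $B'$ be the subalgebra of polynomials whose value at $(g,a_1,\dots,a_d)$ is smooth. It contains all the $C_n$.

Over a field of characteristic zero, $e^{ct}$ is a rational function only for $c=0$. So the values of the $C_n$ at a field-valued point of $B$ determine the values of $G$ and the $A_i$.

In particular, the origin is the only complex common zero of the $C_n$ with $n\ge1$. By the Nullstellensatz and the graded Nakayama lemma, $B$ is finite over $\mathbb R[C_1,C_2,\dots]$, hence over $B'$. The surjection $\operatorname{Spec}B\to\operatorname{Spec}B'$ is injective on field-valued points. In characteristic zero, this makes it bijective with trivial residue field extensions.

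The results of Swan and Joris now force $B'=B$. In particular $G\in B'$. ∎

### Proof of Theorem 3.1

Let $\Delta_x(E)$ be the $\mathcal D(E)$-module of distributional sections supported at $x$. Let $\Delta^j_x(E)$ be the finite-dimensional subspace of those of order at most $j$. Let $\mathfrak m_x\subset C^\infty(M)$ be the ideal of $x$.

In coordinates, an operator $\sum\partial^\alpha\circ a_\alpha$ sends $v\delta_x$ to $\sum a_\alpha(x)v\,\partial^\alpha\delta_x$. This gives the following standard facts.

* The module $\Delta_x(E)$ is simple, and $\mathcal D(E)/\mathcal D(E)\mathfrak m_x\cong\Delta_x(E)^{\operatorname{rk}E}$.
* Each $f-f(x)$ acts locally nilpotently on $\Delta_x(E)$. So different points give non-isomorphic modules. The subspace killed by $\mathfrak m_x$ is $\Delta^0_x(E)$.
* An operator has order at most $m$ exactly when it maps every $\Delta^0_x$ into $\Delta^m_x$. It vanishes on an open set $U$ exactly when it kills $\Delta^0_x$ for all $x\in U$.

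**Step 1: a uniform bound.** Let $f\in C^\infty(M)$ and $X=\Phi(f)$. We claim that there is an integer $m=m(f)$ with

$$\mathbb R[X]\,\Delta^j_y(F)\subset\Delta^{j+m}_y(F)\qquad\text{for all }y,j.\tag{4}$$

We use the resolvent argument of Amitsur and Dixmier. After complexification, $X-\lambda$ is invertible for every nonreal $\lambda$. There are uncountably many such $\lambda$. So there are an integer $m$ and an infinite set $\Sigma$ such that $(X-\lambda)^{-1}$ has order at most $m$ for all $\lambda\in\Sigma$.

Let $v\in\Delta^j_y(F)$. The vectors $(X-\lambda)^{-1}v$, for $\lambda\in\Sigma$, lie in the finite-dimensional space $\Delta_y^{j+m}(F)\otimes\mathbb C$. A nontrivial linear relation among $s$ of them gives a nonzero polynomial of degree less than $s$ in $X$ that kills $v$.

So $\mathbb C[X]v$ has finite dimension, say $d$, and it is stable under each $(X-\lambda)^{-1}$. By the same observation, any $d$ of the vectors above are independent, so they span it. This proves (4). Note also that all eigenvalues of $X$ on $\Delta_y(F)\otimes\mathbb C$ are real.

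**Step 2: the map of points.** Let $f_1,\dots,f_n$ embed $M$, and put $m_0=\sum m(f_i)$. By (4), the commuting operators $\Phi(f_i)$ have a nonzero invariant subspace inside $\Delta_y^{m_0}(F)$. So they have a common eigenvector

$$0\ne v_y\in\Delta^{m_0}_y(F),\qquad\Phi(f_i)v_y=b_iv_y,\quad b_i\in\mathbb R.\tag{5}$$

The function $\sum(f_i-b_i)^2$ is then not invertible, so it vanishes at some point $x$. The functions $f_i-b_i$ generate $\mathfrak m_x$, so $\Phi(\mathfrak m_x)v_y=0$.

Viewed as a $\mathcal D(E)$-module through $\Phi$, the simple module $\Delta_y(F)$ is thus a quotient of $\Delta_x(E)^{\operatorname{rk}E}$. Hence it is isomorphic to $\Delta_x(E)$. This determines $x$, and we put $\varphi(y)=x$. The same construction for $\Phi^{-1}$ gives the inverse of $\varphi$.

**Step 3: smoothness.** Let $X=\Phi(f)$ and $g=f\circ\varphi$. By Step 2, $X-g(y)$ is locally nilpotent on $\Delta_y(F)$. By (4), for each $j$ there is an integer $d$, independent of $y$, with

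$$(X-g(y))^{d+1}\Delta^j_y(F)=0.\tag{6}$$

Work in a chart with a frame of $F$, and let $w$ be the first frame vector. Let $c_n(y)$ be the coefficient of $w\delta_y$ in $X^n(w\delta_y)$. It is a coefficient of the operator $X^n$, so it is smooth. Let $a_i(y)$ be the coefficient of $w\delta_y$ in $(X-g(y))^i(w\delta_y)$.

Then $a_0=1$, $a_i=0$ for $i>d$, and $c_n=\sum_i\binom nia_ig^{n-i}$. By Lemma 3.2, $g$ is smooth. So $\varphi$ is smooth, and by symmetry it is a diffeomorphism.

From now on assume $M=N$ and $\varphi=\mathrm{id}$. By Step 2, $D$ vanishes on an open set exactly when $\Phi(D)$ does. So $\Phi$ induces an isomorphism of sheaves of algebras.

**Step 4: $\Phi$ is locally a conjugation.** This step adapts the proof of Kashiwara's lemma. Fix a point $x$. Choose global functions $x_1,\dots,x_p$ that are coordinates near $x$, and a frame of $E$ near $x$, with matrix units $e_{ab}$. Let $\mathcal R,\mathcal B,\mathcal B'$ be the spaces of germs at $x$ of $\mathcal D(E)$, $\mathcal D(E,F)$, $\mathcal D(F,E)$. Put

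$$L=\{P\in\mathcal B:\Phi(A)P=PA\},\qquad L'=\{Q\in\mathcal B':AQ=Q\Phi(A)\},$$

where $A$ ranges over the $x_i$ and the $e_{ab}$. We first show that

$$\mathcal B=L\mathcal R,\qquad\mathcal B'=\mathcal RL',\tag{7}$$

where products of spaces denote linear spans.

On $\mathcal B$ define $T_iP=\Phi(x_i)P-Px_i$ and $S_iP=P\partial_i$. The $T_i$ commute, the $S_i$ commute, and $[T_i,S_j]=-\delta_{ij}$. For a global representative $P$ and $v\in\Delta_y^0(E)$,

$$(T_i^nP)v=(\Phi(x_i)-x_i(y))^nPv.$$

So $T_i$ is locally nilpotent by (6). The operator $\Pi=\sum_\alpha S^\alpha T^\alpha/\alpha!$ satisfies

$$T_i\Pi=0,\qquad\sum_\beta(-S)^\beta\,\Pi\,T^\beta/\beta!=\mathrm{id}.$$

Hence $\bigcap_i\ker T_i$ generates $\mathcal B$ as a right $\mathcal R$-module. For $P$ in this intersection, $P_{ab}=\sum_c\Phi(e_{ca})Pe_{bc}$ lies in $L$, and $P=\sum_{a,b}P_{ab}e_{ab}$. This proves the first half of (7).

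On $\mathcal B'$ use $T_i'Q=x_iQ-Q\Phi(x_i)$ and $S_i'Q=\partial_iQ$, which satisfy the same relations. We have

$$(T_i'^{\,n}Q)P=\sum_j(-1)^j\binom nj(\operatorname{ad}x_i)^{n-j}(Q\,T_i^jP).$$

For fixed $P$ and $Q$ this vanishes for large $n$. Taking finitely many $P$ of order zero whose images span $F$ near $x$ shows that $T_i'$ is locally nilpotent. The previous argument now applies, with $Q_{ab}=\sum_ce_{ca}Q\Phi(e_{bc})$ and $Q=\sum e_{ab}Q_{ab}$. This proves (7).

For $P\in L$ and $Q\in L'$, the germ $QP$ commutes with all $x_i$ and $e_{ab}$. So it is a function. The space $L'L$ is closed under differentiation, because

$$[\partial_i,QP]=\big(\partial_iQ-Q\Phi(\partial_i)\big)P+Q\big(\Phi(\partial_i)P-P\partial_i\big),$$

and the two expressions in large parentheses lie in $L'$ and $L$.

Suppose all functions in $L'L$ vanished at $x$. They would then vanish there to infinite order, so $\mathcal RL'L\mathcal R$ would kill $\Delta_x(E)$. But by (7) this space is $\mathcal B'\mathcal B$, which contains $1$.

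So some $QP$ is nonzero at $x$. Multiplying $P$ on the right by a function, we arrange $QP=1$. Then $\Phi^{-1}(PQ)$ is a nonzero idempotent that commutes with all $x_i$ and $e_{ab}$. It is therefore $1$, and $P$ is invertible.

On a small ball $U$ around $x$, the sheaf automorphism $\Psi=P^{-1}\Phi(\cdot)P$ fixes the $x_i$ and $e_{ab}$. So it preserves their centralizer, the sheaf of functions. It fixes every function $f$, because $f(y)$ is the only real number $c$ for which $f-c$ is not invertible at $y$.

Likewise $\Psi(\partial_i)-\partial_i$ is a function $\omega_i$. The $\Psi(\partial_i)$ commute, so $\sum\omega_i\,dx_i=dh$ for some $h$. Thus $\Psi(D)=e^{-h}De^h$. On $U$, the map $\Phi$ is therefore conjugation by $P_U=Pe^{-h}$.

**Step 5: gluing.** On overlaps, $P_U^{-1}P_{U'}$ is central, so it is a locally constant nonzero function. These functions define a flat line bundle $\ell$. The $P_U$ glue to an operator $P$ from $E\otimes\ell$ to $F$, of locally bounded order, with $\Phi(D)=PD^\ell P^{-1}$. Each $P_U$ is unique up to a constant, and $\varphi$ is characterized by Step 2. This gives the uniqueness statement.

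It remains to bound the order globally. Choose finitely many sections $A_j$ of $\operatorname{End}E$ that span every fibre. Let $m_1$ bound the orders of the $\Phi(A_j)$.

The space $P\Delta^0_y(E\otimes\ell)$ consists of the vectors in $\Delta_y(F)$ killed by $\Phi(\mathfrak m_y)$. It contains the vector $v_y$ of (5), and it is a simple module over $\operatorname{End}E_y$. So it is spanned by the vectors $\Phi(A_j)v_y$, which lie in $\Delta_y^{m_0+m_1}(F)$. Hence $P$ has order at most $m_0+m_1$. The same argument for $\Phi^{-1}$ bounds the order of $P^{-1}$. ∎

**Proof of Theorem A.** The listed maps are compositions of Lie superalgebra isomorphisms. Conversely, let $\Phi$ be an isomorphism. By Proposition 2.2, $\Phi(1)=(-1)^\epsilon$ for a unique $\epsilon$, and $\Phi\tau^{-\epsilon}$ is multiplicative. Apply Theorem 3.1 to it. It sends $e_0$ to $e_0'$ or $e_1'$, so $P$ is even or odd. ∎

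## 4. Stably isomorphic bundles admit an invertible operator

This half of Theorem B is a smooth counterpart of Stafford's cancellation results for Weyl algebras [St]. We need a form of Gromov's theorem that generic underdetermined operators have a differential right inverse [Gr, §2.3.8]. We prove the transposed form that we use, following his strategy.

**Lemma 4.1.** Suppose we are given finitely many pairs of bundle maps over $M$, with $\iota_\nu:H_\nu\to H$ injective, $\pi_\nu:G\to G_\nu$ surjective, and $\operatorname{rk}G_\nu>\operatorname{rk}H_\nu\ge1$. Then there is a first-order operator $C\in\mathcal D(H,G)$ such that every $\pi_\nu C\iota_\nu$ has a left inverse in $\mathcal D(G_\nu,H_\nu)$.

*Proof.* Consider the universal operator $L=a_0+\sum_{i=1}^pa_i\partial_i$, where the $a_i$ are $(r+1)\times r$ matrices with indeterminate entries $z^\rho$. Let $R_n$ be the real polynomial ring in their formal derivatives $z^\rho_\alpha$ with $|\alpha|\le n$. Put $R=\bigcup R_n$, with $\partial_iz^\rho_\alpha=z^\rho_{\alpha+e_i}$. Define ideals

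$$J=\{h\in R:\ hI_r=QL\text{ for some matrix }Q\text{ over }R[\partial_1,\dots,\partial_p]\},\qquad J_n=J\cap R_n.$$

We claim that, for some $n$, the zero set of $J_n$ has codimension greater than $p$.

*First, $J\ne0$.* Choose $s$ with $(r+1)\binom{p+s}p>r\binom{p+s+1}p$. Fix a complex $(s+1)$-jet $u$ of an $r$-component function with $u(0)\ne0$. The condition $j^s(Lu)=0$ imposes $(r+1)\binom{p+s}p$ independent linear conditions on the $s$-jet of $L$, as one sees by varying $a_0$.

The jet $u$ depends on fewer parameters than that. So the variety of such pairs does not dominate $\operatorname{Spec}R_s$. Over the fraction field of $R_s$, the linear equations $j^s(Lu)=0$ therefore imply $u(0)=0$. Thus the components of $u(0)$ are linear combinations of these equations. Clearing denominators gives a nonzero element of $J$.

*Now suppose the claim fails.* The heights of the $J_n$ are nondecreasing, so they stabilize at some $c$ with $1\le c\le p$. For large $n$, a height-$c$ prime over $J_{n+1}$ is minimal over $J_nR_{n+1}$. It is therefore extended from a height-$c$ prime over $J_n$. After extension to $R$, these primes form a decreasing sequence of nonempty finite sets. Choose $\mathfrak p$ in their intersection. It is nonzero, finitely generated and minimal over $J$.

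Let $t\in\mathfrak p$, and let $j\ge1$ be least with $t^j\in JR_{\mathfrak p}$. The matrix

$$j\,t^{j-1}\sum_ia_i\,(\partial_it)=L\circ t^j-t^jL$$

is a left multiple of $L$ over $R_{\mathfrak p}[\partial]$. If $\sum a_i(\partial_it)$ had rank $r$ modulo $\mathfrak p$, it would have a left inverse over $R_{\mathfrak p}$. This would give $t^{j-1}\in JR_{\mathfrak p}$, which is false. Hence

$$\operatorname{rank}\Big(\sum_ia_i\,(\partial_it)\Big)<r\pmod{\mathfrak p}\qquad\text{for all }t\in\mathfrak p.\tag{8}$$

Let $n\ge0$ be least such that $\mathfrak q=\mathfrak p\cap R_n$ generates $\mathfrak p$. An ideal stable under differentiation in certain variables is generated by polynomials not involving those variables. So there is $t\in\mathfrak q$ for which some $t_{\rho\alpha}=\partial t/\partial z^\rho_\alpha$ with $|\alpha|=n$ is not in $\mathfrak q$.

Let $K$ be the fraction field of $R_n/\mathfrak q$. The variables of order $n+1$ are algebraically independent over $K$ modulo $\mathfrak p$. The $\partial_it$ are affine functions of these variables, with linear parts

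$$\sum_{\rho,\ |\alpha|=n}t_{\rho\alpha}\,z^\rho_{\alpha+e_i}.$$

These linear parts are independent over $K$. Indeed, a relation with coefficients $\lambda_i$ says that $(\sum_i\lambda_i\xi_i)(\sum_{|\alpha|=n}t_{\rho\alpha}\xi^\alpha)=0$ in $K[\xi]$ for every $\rho$.

So the $\partial_it$ are algebraically independent over $K$. By (8), the maximal minors of $\sum a_i\xi_i$ vanish in $K[\xi]$. Each of $a_1,\dots,a_p$ therefore has rank less than $r$ modulo $\mathfrak p$. These are $p$ conditions of codimension two in disjoint sets of variables. Thus $c\ge2p>p$, a contradiction. The claim follows.

Let $h_1,\dots,h_m$ generate a $J_n$ as in the claim, with $h_jI_r=Q_jL$. Consider a smooth operator on a chart whose coefficient jets avoid the zero set of $J_n$. It has the left inverse $(\sum h_j^2)^{-1}\sum h_jQ_j$, whose order is bounded in terms of $p$ and $r$.

Cover $M$ by countably many trivializing charts. In each chart, keep $\operatorname{rk}H_\nu+1$ rows of $\pi_\nu C\iota_\nu$. The map from the coefficients of $C$ to those of this operator is a surjective bundle map. So the jets of $C$ to be avoided form a countable union of submanifolds of codimension greater than $p$. By Thom's jet transversality theorem, some $C$ avoids them all. A partition of unity combines the local left inverses into global ones of bounded order. ∎

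**Proof of the "if" part of Theorem B.** Stably isomorphic bundles of rank at most one are isomorphic, by taking determinants. So assume $\operatorname{rk}E\ge2$. Write

$$G=E\oplus\mathbf 1^r=F\oplus\mathbf 1^r,\qquad r\ge1,$$

and let $\sigma,\sigma':\mathbf 1^r\to G$ be the two inclusions.

For $L,L'\in\mathcal D(\mathbf 1^r,G)$, write $L\sim L'$ if $L'=UL$ for some invertible $U\in\mathcal D(G)$. It suffices to prove $\sigma\sim\sigma'$. Then $U$ and $U^{-1}$ induce mutually inverse differential operators between the cokernels $\Gamma(E)$ and $\Gamma(F)$.

We use one elementary move:

$(*)$ *If $\pi$ is a bundle map out of $G$, and $\pi L=\pi L'$ has a differential left inverse $Q$, then $L\sim L'$.*

Indeed, $Y=(L'-L)Q\pi$ satisfies $Y^2=0$ and $(1+Y)L=L'$.

Let $C=(L,L')\in\mathcal D(\mathbf 1^r,G\oplus G)$ have first order. We list finitely many conditions on $C$ that give $\sigma\sim L\sim L'\sim\sigma'$.

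*From $\sigma$ to $L$.* Write $L$ in rows as $(B;c_1;\dots;c_r)$, where $B$ takes values in $E$. In this notation $\sigma=(0;e_1;\dots;e_r)$, where the $e_i$ are the standard rows. Put

$$L_j=(B;c_1;\dots;c_j;e_{j+1};\dots;e_r).$$

Projection onto $\mathbf 1^r$ and $(*)$ give $\sigma\sim L_0$.

For $1\le j\le r$, the operators $L_{j-1}$ and $L_j$ agree after deleting their $j$-th scalar row. The remaining operator is block triangular. It is left invertible provided that the restriction of $(B;c_1;\dots;c_{j-1})$ to the first $j$ summands of $\mathbf 1^r$ is left invertible. This restriction goes from rank $j$ to rank $\operatorname{rk}E+j-1>j$.

Requiring these $r$ restrictions to be left invertible gives $\sigma\sim L$. The corresponding conditions for $F$ give $\sigma'\sim L'$.

*From $L$ to $L'$.* The bundle $G$ has a nowhere-zero section. Adding a large function multiple of it shows that every section is a difference of two nowhere-zero sections. So we can write $\mathrm{id}_G=\sum_{\nu=1}^mw_\nu\otimes\theta_\nu$, with each $w_\nu$ nowhere zero and $\theta_\nu\in\Gamma(G^*)$. Put

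$$A_\nu=\sum_{\mu\le\nu}w_\mu\otimes\theta_\mu,\qquad L^{(\nu)}=(1-A_\nu)L+A_\nu L'.$$

Then $L^{(0)}=L$ and $L^{(m)}=L'$. The operators $L^{(\nu-1)}$ and $L^{(\nu)}$ have the same projection to $G/\mathbb Rw_\nu$. This projection is $C$ followed by a bundle surjection onto a bundle of rank $\operatorname{rk}E+r-1>r$. Requiring these $m$ projections to be left invertible gives $L\sim L'$.

By Lemma 4.1, all these conditions can be met at once. ∎

## 5. An invertible operator forces stable isomorphism

For smooth affine varieties, the analogous statement follows from Quillen's theorem on filtered rings [Qu, §6]. The ring $C^\infty(M)$ is not Noetherian, so we use Weibel's homotopy K-theory instead.

We need the following properties [We]. The functor $KH$ goes from rings, not necessarily unital or commutative, to spectra. There is a natural map $K_0\to KH_0$. The functor commutes with finite products and filtered colimits, sends ring extensions to fibration sequences, and vanishes on nilpotent rings. It sends $A\to A[s]$ and the corner inclusions $A\to M_n(A)$ to equivalences.

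**Lemma 5.1.** Let $R$ be a unital $\mathbb Q$-algebra with a derivation $\delta$. Let $S=R[\partial;\delta]$ be the Ore extension, in which $\partial r-r\partial=\delta r$. Then $KH_0(R)\to KH_0(S)$ is injective.

*Proof.* For a ring homomorphism $\alpha$, let $H(\alpha)$ be $\pi_0$ of the homotopy fibre of $KH(\alpha)$. This is functorial for morphisms of arrows, that is, commutative squares. It commutes with finite products. So it is additive on sums of two morphisms whose images annihilate each other.

Let $\iota:R\to S$ be the inclusion. By the long exact sequence, it suffices to show that the canonical map $b:H(\iota)\to KH_0(R)$ is zero.

For a ring $A$, let $\mathcal C(A)$ be the ring of column-finite matrices indexed by $0,1,2,\dots$. Let $\mathcal F(A)$ be the ideal of matrices with finitely many nonzero rows, and let $q_A:\mathcal C(A)\to\mathcal C(A)/\mathcal F(A)$ be the quotient map. The matrices supported in the first $n$ rows form a square-zero extension of $M_n(A)$. So the corner inclusion gives natural isomorphisms

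$$KH_0(A)\cong KH_0(\mathcal F(A))\cong H(q_A).$$

Consider the right $R[s]$-module of formal series $\sum_{n\le n_0}v_nr_n$, with $n\in\mathbb Z$ and $r_n\in R[s]$. One should think of $v_n$ as the pseudodifferential symbol $\partial^{s+n}$. The formulas

$$\partial v_n=v_{n+1},\qquad rv_n=\sum_{j\ge0}(-1)^j\binom{s+n}{j}v_{n-j}\,\delta^j(r)$$

define a left action of $S$. Multiplicativity in $r$ follows from the Leibniz rule, and the Ore relation follows from Pascal's identity.

The matrix $(a_{ij})$ of $a\in S$ has $a_{ij}=0$ for $i>j+\deg a$. Let $t(a)\in\mathcal C(R[s])$ be its corner with $i,j\ge0$. The matrix $t(aa')-t(a)t(a')$ has entries $\sum_{l<0}a_{il}a'_{lj}$. It therefore vanishes in all rows $i\ge\deg a$.

Thus $t$ is multiplicative on $R$, and it is multiplicative modulo $\mathcal F(R[s])$ on $S$. It defines a morphism of arrows $\iota\to q_{R[s]}$. By homotopy invariance, its specializations $t_0$ and $t_{-1}$ at $s=0$ and $s=-1$ induce the same map $H(\iota)\to KH_0(R)$.

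At $s=0$, the $v_n$ with $n\ge0$ span a submodule. So $t_0:S\to\mathcal C(R)$ is a ring homomorphism. The corresponding morphism of arrows factors through $\mathrm{id}_S$, and hence induces zero.

At $s=-1$, the $v_n$ with $n\ge1$ span a copy of the same submodule. Separating off the index $0$, we obtain

$$t_{-1}(r)=r\oplus t_0(r)\quad(r\in R),\qquad t_{-1}(a)\equiv0\oplus t_0(a)\pmod{\mathcal F(R)}\quad(a\in S).$$

So this morphism of arrows is a sum of two morphisms whose images annihilate each other. The first is $0\oplus t_0$, which induces zero as before. The second is the corner inclusion on $R$ and zero on $S$, which induces $b$. Therefore $b=0$. ∎

**Lemma 5.2.** The map $K_0(C^\infty(M))\to KH_0(C^\infty(M))$ is injective.

*Proof.* Aoki [Ao] proved that $C(Y,\mathbb R)$ is $K$-regular for every compact Hausdorff space $Y$. In particular, its $K_0$ and $KH_0$ agree. We reduce to this case by algebraic approximation, as in [CT].

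Suppose two idempotent matrices have the same class in $KH_0(C^\infty(M))$. Then they have the same class in $KH_0(A)$ for some finitely generated real subalgebra $A$ containing their entries. They define two bundles on the real algebraic set $X=\operatorname{Hom}_{\mathbb R\text{-alg}}(A,\mathbb R)$. These pull back to the original bundles under the evaluation map $M\to X$.

The set $X$ deformation retracts onto its intersection $Y$ with a large closed ball [BCR, §9.3]. Using $A\to C(Y,\mathbb R)$, we see that the bundles are stably isomorphic on $Y$. Hence they are stably isomorphic on $X$, and so on $M$. Finally, continuously isomorphic smooth bundles are smoothly isomorphic. ∎

**Proof of the "only if" part of Theorem B.** Put $A=C^\infty(M)$ and $\mathcal D=\mathcal D(\mathbf 1)$. As right $\mathcal D$-modules, $\mathcal D(\mathbf 1,E)\cong\Gamma(E)\otimes_A\mathcal D$. An invertible operator from $E$ to $F$ therefore shows that $[E]-[F]$ maps to zero in $K_0(\mathcal D)$. It remains to prove that $K_0(A)\to K_0(\mathcal D)$ is injective.

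Embed $M$ in $\mathbb R^n$, and let $\pi_x$ be the orthogonal projection onto $T_xM$. On a neighbourhood of $M\times\{0\}$ in $M\times\mathbb R^n$, the map $(x,y)\mapsto\exp_x(\pi_xy)$ restricts to a local diffeomorphism on each leaf $\{x\}\times(y+T_xM)$.

So every $D\in\mathcal D$ lifts uniquely to a leafwise operator, and lifting respects sums and products. The lift has the form $\sum a_\alpha(x,y)\partial_y^\alpha$. Taylor expansion at $y=0$ gives a ring homomorphism

$$\mathcal D\longrightarrow S=R[\partial_{y_1},\dots,\partial_{y_n}],\qquad R=A[[y_1,\dots,y_n]].$$

Its restriction to $A$ takes values in $R$ and is split by setting $y=0$. So $KH_0(A)\to KH_0(R)$ is injective. Applying Lemma 5.1 $n$ times shows that $KH_0(R)\to KH_0(S)$ is injective.

With Lemma 5.2, the composite $K_0(A)\to KH_0(S)$ is injective. It factors through $K_0(\mathcal D)$, which completes the proof. ∎

**Proof of Theorem C.** An even or odd invertible operator is a pair of invertible operators between the graded summands. Every real line bundle has a flat structure, and every real bundle is isomorphic to its dual. So the criterion follows from Theorems A and B. Comparing ranks recovers $q$.

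For $q=1$, the pair consists of the line bundles $\mathbf 1$ and $V$. Their tensor product is $V$, and it does not change when both are twisted by $\ell$. So $W\cong\varphi^*V$.

For $q=2$, take $V=TS^2$. For $q\ge3$, take $V=\mu\oplus\mathbf 1^{q-1}$ on $S^1$, where $\mu$ is the Möbius bundle. In the second case, $\Lambda^{\rm ev}V$ and $\Lambda^{\rm odd}V$ are both sums of $2^{q-2}$ copies of $\mathbf 1\oplus\mu$.

In both cases $\Lambda^{\rm ev}V$ and $\Lambda^{\rm odd}V$ are stably trivial, so $\mathcal D(\Pi V)\cong\mathcal D(\Pi\mathbf 1^q)$. But $V$ is nontrivial, and it is the normal bundle of the body in $\Pi V$. So the two supermanifolds are not diffeomorphic. ∎

## 6. Finite order: proof of Theorem D

Write $\mathcal D^j=\mathcal D^j(\mathcal M)$.

**Existence.** Diffeomorphisms and $\tau$ act on $\mathcal D(\mathcal M)$ and preserve order. So does a closed even 1-form $\omega$: write $\omega=dh$ locally and send $D$ to $e^{-h}De^h$. Compositions of these maps extend every map (1) with $(\kappa,a)=(1,0)$ or $(-1,1)$.

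Now let $\Phi$ be an automorphism of $\mathcal D^k$. In a chart, $t$ denotes the first even coordinate and $\partial=\partial_t$.

**$\Phi$ preserves $\mathcal D^1$.** It suffices to show that

$$\mathcal D^1=\{D\in\mathcal D^k:[D,\mathcal D^k]\subset\mathcal D^k\}.$$

The inclusion from left to right is clear. Suppose $D$ lies in the right side and has order $m\ge2$, with principal symbol $\sigma$. Let $\eta$ be the symbol of $\partial$. Then $\{\sigma,f\eta^k\}=0$ for every local superfunction $f$.

The case $f=1$ and the Leibniz rule give $\{\sigma,f\}\eta^k=0$. Since $\eta$ is not a zero divisor, $\{\sigma,f\}=0$ for all $f$. This forces $\sigma=0$, a contradiction.

So $\Phi|_{\mathcal D^1}$ has the form (1). Composing with a diffeomorphism, assume $\psi=\mathrm{id}$.

**$\Phi$ is local.** Let $D\in\mathcal D^k$ vanish on an open set $U$. Apply (2) and (3), using the connection on $\Lambda V^*$ induced by a connection on $V$. The $\nabla_i$ are then even vector fields on $\mathcal M$. We obtain $D=\sum_i[Y_i,D_i]$, where the $Y_i$ are vector fields and the $D_i\in\mathcal D^k$ vanish on $U$.

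Each $D_i$ supercommutes with all first-order operators compactly supported in $U$. By (1), $\Phi$ permutes those operators. So $\Phi(D_i)$ is locally constant on $U$, and $\Phi(D)$ vanishes on $U$.

Thus $\Phi$ acts on germs, and it preserves brackets of germs when one factor has order at most one.

**The constraint on $(\kappa,a)$.** In a small chart, $a\gamma+\omega$ equals $a$ times the coordinate divergence plus an exact form $dh$. This follows from [GKP, Theorem 4] and the Poincaré lemma. After conjugating by $e^h$, we may assume that $\Phi$ fixes all coordinate derivatives and that

$$\Phi(f)=\kappa f,\qquad\Phi(g(t)\partial)=g(t)\partial+a\,g'(t).$$

Then $\Phi(\partial^2)-\kappa^{-1}\partial^2$ commutes with all coordinates and all coordinate derivatives. So it is a constant. Applying $\Phi$ to $[\partial^2,t^2]=4t\partial+2$ gives $\kappa=1-2a$.

Put $L_1=t^2\partial+2at$ and $L_2=t^3\partial+3at^2$. Direct computation gives

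$$[\partial^2,L_2]=6t^2\partial^2+(6+12a)t\partial+6a,$$

$$[[\partial^2,L_1],L_1]=12t^2\partial^2+(12+24a)t\partial+4a+8a^2.$$

The case $a=0$ of these formulas is the identity $[[\partial^2,t^2\partial],t^2\partial]=2[\partial^2,t^3\partial]$. Applying $\Phi$ to this identity gives $8a(a-1)=0$. The same obstruction appears in the work of Duval and Ovsienko [DO]. Hence $(\kappa,a)$ is $(1,0)$ or $(-1,1)$.

**Uniqueness.** Suppose $\Phi$ is the identity on $\mathcal D^1$. The germs fixed by $\Phi$ are then closed under brackets with $\mathcal D^1$. Assume they include all germs of order at most $j-1$, where $2\le j\le k$.

As above, $\Phi(\partial^j)-\partial^j$ is a constant. The relation $[\partial^j,t\partial]=j\partial^j$ shows that this constant is zero. Next,

$$[\partial^j,g\partial]\equiv j(\partial g)\partial^j\pmod{\mathcal D^{j-1}}.$$

Every germ of a superfunction has a primitive in $t$. So every germ $g\partial^j$ is fixed.

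Let $\partial_b$ be a coordinate derivative other than $\partial$, and let $\mu$ be a monomial of degree $j-i$ in such derivatives. For homogeneous $g$,

$$[g\mu\partial^i,t\partial_b]=i\,g\mu\partial_b\partial^{i-1}\pm t(\partial_bg)\mu\partial^i.$$

Descending induction on $i$ shows that every germ of order $j$ is fixed. Induction on $j$ gives $\Phi=\mathrm{id}$. ∎
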